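\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gM}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}

\begin{document}
\title[Spencer Data on $\N$-manifolds]{Vector Valued Forms on $\N$-manifolds and Their Spencer Data: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vector bundle valued differential form of positive degree on an $\N$-manifold is encoded by its Spencer data, i.e.~its Lie derivatives along, and contractions with, negatively graded vector fields. A theorem of Vitagliano lists the identities that characterize such data. We give a short proof of this theorem, consisting of one application of Euler's formula and an induction which involves no computation. We also show that, when the degree of the manifold exceeds that of the form, the original list of identities is in general incomplete. Our proof supplies the missing condition, and works on $\N$-manifolds of any degree.
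\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Many structures in differential geometry become differential forms when one passes to $\N$-manifolds, i.e.~manifolds with non-negatively graded coordinates. In the presence of a compatible homological vector field, symplectic forms of degree one and two correspond to Poisson manifolds and Courant algebroids \cite{r02}, contact structures of degree one correspond to Jacobi manifolds \cite{g13,m13}, and involutive distributions in degree one correspond to infinitesimally multiplicative foliations \cite{zz12}. In the last two examples the relevant form takes values in a vector bundle.

Vitagliano \cite{v16} treats the degree one cases of these correspondences, and several others, by a single method. It rests on \cite[Theorem 10]{v16}, according to which a vector valued form $\omega$ of degree $n>0$ on an $\N$-manifold $\gM$ can be traded for its \emph{Spencer data}
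\[
D(X)=L_X\omega,\qquad \ell(X)=i_X\omega,
\]
where $X$ runs over negatively graded vector fields, and the pairs $(D,\ell)$ that occur are the solutions of four explicit identities. For $n=1$ and $\gM$ of degree one, this parallels the description of linear forms on vector bundles used in the theory of multiplicative forms \cite{bc12,css15} (see also \cite[Section 2.2]{cms18}). The only proof of the general case that we know of is the original one. There, a candidate $\omega$ is written down, $L_X\omega$ and $i_X\omega$ are expanded for an arbitrary $X$, and the resulting error terms are evaluated on monomial vector fields by an induction, whose two main computations are omitted.

In this paper we show that neither $L_X\omega$ nor $i_X\omega$ has to be computed, unless $X$ is a coordinate vector field. Three of the four identities say that $(D,\ell)$ is a Lie algebra $1$-cocycle. One line shows that this cocycle agrees with the Spencer data of $\omega$ on coordinate vector fields. The difference then vanishes everywhere, because a form of positive degree with zero partial derivatives is zero. The candidate $\omega$ and the uniqueness argument are those of \cite{v16}. The one line computation is the usual proof of the Poincar\'e lemma for homogeneous polynomials. Subtracting a coboundary to make a cocycle vanish on coordinate vector fields is a classical device in the cohomology of Lie algebras of vector fields (see, e.g., \cite{t73}). Our point is that this device replaces the whole computational part of the original proof.

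The statement also needs a correction. No bound on the degree of $\gM$ is assumed in \cite[Theorem 10]{v16}, and in that generality the theorem is false, for every $n$ and every form degree (Example \ref{ex:counter}). We prove it exactly as stated there when the degree of $\gM$ is at most $n$. On an arbitrary $\N$-manifold we prove it with one more condition, which is necessary, and which is empty in all cases covered by the original argument (Theorem \ref{thm:main} and Remark \ref{rem:gap}).

The paper has two further sections. In Section \ref{SecMain} we recall the Cartan calculus that we need, and state and prove the theorem. In Section \ref{SecHigh} we discuss the additional condition.

\subsection{Notations and Conventions}
Throughout, $\gM$ is an $\N$-manifold, $M$ is its degree zero shadow, and $E\to M$ is a non-graded vector bundle. The \emph{degree of $\gM$} is the largest degree of a coordinate. We write $\X_-(\gM)$ for the graded Lie algebra of vector fields of negative degree, and
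\[
\Omega^k(\gM,E)=\Omega^k(\gM)\otimes_{C^\infty(M)}\Gamma(E)
\]
for the $E$-valued $k$-forms, with $\Omega^{-1}(\gM,E)=0$. The word \emph{degree} and the symbol $|-|$ refer to the internal degree, so that $|df|=|f|$. Forms of negative degree vanish, and forms of degree zero are the elements of $\Omega(M,E)$. Signs and graded commutators are governed by the \emph{total degree}, i.e.~degree plus form degree. A homogeneous object in the exponent of $(-)$ stands for its total degree.

\section{Vector Valued Forms and Spencer Data}\label{SecMain}
\subsection{Cartan calculus along negatively graded vector fields}
A homogeneous $X\in\X_-(\gM)$ gives two derivations $L_X$ and $i_X$ of $\Omega(\gM)$, determined by
\[
L_Xf=X(f),\quad L_Xdf=(-)^Xd(X(f)),\quad i_Xf=0,\quad i_Xdf=X(f),
\]
for $f\in C^\infty(\gM)$. Both have degree $|X|$, while their total degrees are $|X|$ and $|X|-1$. Having negative degree, they kill $C^\infty(M)$, and so they act on $\Omega(\gM,E)$ through the first factor. They obey the Cartan identities
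\begin{equation}\label{eq:cartan}
[L_X,L_Y]=L_{[X,Y]},\quad [L_X,i_Y]=i_{[X,Y]},\quad [i_X,i_Y]=0,
\end{equation}
and, for $f\in C^\infty(M)$,
\begin{equation}\label{eq:module}
L_{fX}=fL_X+(-)^Xdf\,i_X,\quad i_{fX}=fi_X.
\end{equation}

Let $(x^i,z^a)$ be coordinates on $\gM$ over an open set $U\subset M$, with $|x^i|=0$ and $|z^a|>0$, and put $Z_a:=\partial/\partial z^a$. A vector field $X$ of negative degree kills the $x^i$, hence $X=\sum_aX(z^a)Z_a$. Collect the $z^a$ and the $dz^a$ in a single list $(u^\alpha)$. An $E$-valued form over $U$ is a polynomial in the $u^\alpha$ with coefficients in $\Omega(U,E)$, and the left partial derivatives $\partial_\alpha:=\partial/\partial u^\alpha$ are
\[
\partial_\alpha=L_{Z_a}\ \text{ if }u^\alpha=z^a,\qquad
\partial_\alpha=i_{Z_a}\ \text{ if }u^\alpha=dz^a.
\]
They satisfy $[\partial_\alpha,\partial_\beta]=0$. For a homogeneous form $\sigma$, Euler's formula reads
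\begin{equation}\label{eq:euler}
\sum_\alpha|u^\alpha|\,u^\alpha\partial_\alpha\sigma=|\sigma|\,\sigma.
\end{equation}
Indeed, both sides are even derivations applied to $\sigma$, and they agree on the $u^\alpha$ and on the coefficients. In particular, \emph{a form of positive degree which is killed by all the $\partial_\alpha$ is zero}.

\subsection{Recovering a form from its Spencer data}

\begin{theorem}\label{thm:main}
Fix integers $n>0$ and $k\geq0$. The formulas
\begin{equation}\label{eq:data}
D(X)=L_X\omega,\qquad \ell(X)=i_X\omega
\end{equation}
define a bijection from degree $n$ forms $\omega\in\Omega^k(\gM,E)$ onto the pairs consisting of
\begin{itemize}
\item an $\R$-linear map $D:\X_-(\gM)\to\Omega^k(\gM,E)$ of degree $n$, and
\item a $C^\infty(M)$-linear map $\ell:\X_-(\gM)\to\Omega^{k-1}(\gM,E)$ of degree $n$,
\end{itemize}
which satisfy, for all $f\in C^\infty(M)$ and all homogeneous $X,Y\in\X_-(\gM)$,
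\begin{align}
D(fX)&=fD(X)+(-)^Xdf\,\ell(X),\tag{S1}\label{S1}\\
D([X,Y])&=L_XD(Y)-(-)^{XY}L_YD(X),\tag{S2}\label{S2}\\
\ell([X,Y])&=L_X\ell(Y)-(-)^{X(Y-1)}i_YD(X),\tag{S3}\label{S3}\\
0&=i_X\ell(Y)-(-)^{(X-1)(Y-1)}i_Y\ell(X),\tag{S4}\label{S4}
\end{align}
together with
\begin{equation}\tag{S5}\label{S5}
\begin{gathered}
D(X)=0\ \text{ and }\ \ell(X)=0\\
\text{whenever $|X|=-n$ and $X$ kills all functions of degree $n$.}
\end{gathered}
\end{equation}
If the degree of $\gM$ is at most $n$, then \eqref{S5} can be omitted.
\end{theorem}

\begin{remark}
By \eqref{S1}, $D$ is a first order differential operator. Thus Theorem \ref{thm:main} without \eqref{S5} is the statement of \cite[Theorem 10]{v16}.
\end{remark}

\begin{proof}
By \eqref{eq:cartan}, the derivations $L_X+i_Y$, with $X,Y\in\X_-(\gM)$, form a graded Lie algebra $\mathfrak g$. Such a derivation determines $X$ by its action on functions, and then $Y$ by its action on their differentials. So a pair $(D,\ell)$ can be viewed as the single map
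\[
c:\mathfrak g\to\Omega(\gM,E),\qquad c(L_X+i_Y):=D(X)+\ell(Y).
\]
Identities \eqref{S2}, \eqref{S3}, \eqref{S4} are the cases $(\xi,\eta)=(L_X,L_Y)$, $(L_X,i_Y)$, $(i_X,i_Y)$ of
\begin{equation}\label{eq:cocycle}
c([\xi,\eta])=\xi\,c(\eta)-(-)^{\xi\eta}\eta\,c(\xi).
\end{equation}
As both sides are graded skew-symmetric, these three cases give \eqref{eq:cocycle} on all of $\mathfrak g$.

Suppose first that $(D,\ell)$ comes from a form $\omega$, i.e.~$c(\xi)=\xi\omega$. Then \eqref{eq:cocycle} is the definition of the commutator, while \eqref{S1} and the linearity of $\ell$ are \eqref{eq:module}. A vector field as in \eqref{S5} kills all coordinates of degree at most $n$. Only these coordinates and their differentials can occur in $\omega$, so \eqref{S5} holds. If $\gM$ has no other coordinates, such a vector field is zero, which proves the last assertion of the theorem. Finally, \eqref{eq:euler} gives, in any chart,
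\begin{equation}\label{eq:omega}
\omega=\frac1n\sum_\alpha|u^\alpha|\,u^\alpha c(\partial_\alpha),
\end{equation}
so $\omega$ is determined by $(D,\ell)$.

Now let $(D,\ell)$ be any pair satisfying \eqref{S1}--\eqref{S5}. If $X$ vanishes over an open set $U\subset M$ and $f\in C^\infty(M)$ is supported in $U$, then $fX=0$, so $f\ell(X)=0$. Hence $\ell(X)$ vanishes over $U$, and by \eqref{S1} so does $D(X)$. Therefore $(D,\ell)$ restricts, by means of cut-off functions, to a pair of the same kind over every open subset of $M$. Local solutions $\omega$ of \eqref{eq:data} agree on overlaps, by the uniqueness just proved. So we may assume that $\gM$ is a single chart.

Define $\omega$ by \eqref{eq:omega}. It is a $k$-form of degree $n$. Since $[\partial_\alpha,\partial_\beta]=0$, identity \eqref{eq:cocycle} gives $(-)^{u^\alpha u^\beta}\partial_\beta c(\partial_\alpha)=\partial_\alpha c(\partial_\beta)$. Hence
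\[
n\,\partial_\beta\omega
=|u^\beta|\,c(\partial_\beta)+\sum_\alpha|u^\alpha|\,u^\alpha\partial_\alpha c(\partial_\beta)
=n\,c(\partial_\beta),
\]
where the last step is \eqref{eq:euler} for the form $c(\partial_\beta)$, of degree $n-|u^\beta|$.

Conditions \eqref{S1}--\eqref{S5} are linear. After subtracting from $(D,\ell)$ the Spencer data of $\omega$, we may thus assume that $c(\partial_\alpha)=0$ for all $\alpha$, i.e.~$D(Z_a)=0$ and $\ell(Z_a)=0$ for all $a$, and we have to show that $c=0$. Let $\xi$ be $L_X$ or $i_X$, with $X$ homogeneous, so that $c(\xi)$ has degree $n+|X|$. We prove that $c(\xi)=0$ by induction on $|X|$.
\begin{itemize}
\item If $|X|<-n$, then $c(\xi)$ has negative degree, hence it vanishes.
\item If $|X|=-n$, then
\[
X=\sum_{|z^a|=n}X(z^a)Z_a+\sum_{|z^a|>n}X(z^a)Z_a.
\]
The first sum has coefficients in $C^\infty(M)$, so $D$ and $\ell$ vanish on it by \eqref{S1} and the linearity of $\ell$. They vanish on the second sum by \eqref{S5}.
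\item If $|X|>-n$, then $c(\xi)$ has positive degree. Each $[\partial_\alpha,\xi]$ has lower degree than $\xi$, so \eqref{eq:cocycle} and the induction hypothesis give
\[
\partial_\alpha c(\xi)=c([\partial_\alpha,\xi])=0\quad\text{for all }\alpha.
\]
Hence $c(\xi)=0$ by \eqref{eq:euler}.\qedhere
\end{itemize}
\end{proof}

\section{Low Degree Forms on Higher Degree $\N$-manifolds}\label{SecHigh}
It remains to show that \eqref{S5} cannot be omitted in general, and to compare Theorem \ref{thm:main} with \cite{v16} when the degree of $\gM$ exceeds $n$.

\begin{example}\label{ex:counter}
Let $n>0$ and $k\geq0$ be arbitrary. Take $M=\R^k$, let $E$ be the trivial line bundle, and put $\mu:=dx^1\cdots dx^k$ (so $\mu=1$ if $k=0$). Let $\gM$ have two more coordinates $z$ and $w$, of degrees $n$ and $2n$. The $C^\infty(M)$-module $\X_-(\gM)$ is free on $\partial_z$ and $z\partial_w$, of degree $-n$, and $\partial_w$, of degree $-2n$. Define
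\[
\ell:=0,\qquad D(f\partial_z+gz\partial_w+h\partial_w):=g\mu,\qquad f,g,h\in C^\infty(M).
\]
The map $D$ has degree $n$ and is $C^\infty(M)$-linear, so \eqref{S1} holds. Every term in \eqref{S2}--\eqref{S4} has degree $n+|X|+|Y|\leq-n$, so these identities hold as well. However, $D(z\partial_w)=\mu\neq0$, whereas $L_{z\partial_w}\omega=0$ for every form $\omega$ of degree $n$, because $\omega$ contains neither $w$ nor $dw$. Thus $(D,\ell)$ satisfies all the hypotheses of \cite[Theorem 10]{v16} and does not come from a form.
\end{example}

\begin{remark}\label{rem:gap}
The existence proof in \cite{v16} ends with a division by $n+|X|$, justified by the claim that a monomial vector field $X=z^{b_1}\cdots z^{b_r}Z_b$ with $r>0$ has degree greater than $-n$. The claim is true if the degree of $\gM$ is at most $n$, and fails for $z\partial_w$ above. A vector field as in \eqref{S5} is locally a $C^\infty(M)$-linear combination of such monomials of degree exactly $-n$. So, whenever the claim is true, \eqref{S5} is empty and Theorem \ref{thm:main} gives the original statement. The applications in \cite{v16} are not affected by Example \ref{ex:counter}, since they use either uniqueness alone, or forms whose degree is at least that of the manifold.
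\end{remark}

\begin{remark}
Alternatively, one can replace \eqref{S5} by the requirement that
\[
D(fX)=fD(X)+(-)^{f+X}df\,\ell(X),\qquad \ell(fX)=f\ell(X)
\]
hold for all homogeneous $f\in C^\infty(\gM)$ and $X\in\X_-(\gM)$ with $|f|+|X|<0$, rather than just for $|f|=0$. The Spencer data of a form obey these rules, because $L_{fX}=fL_X+(-)^{f+X}df\,i_X$ and $i_{fX}=fi_X$. Conversely, the rules imply \eqref{S5}. Indeed, a vector field as in \eqref{S5} is locally $\sum_{|z^a|>n}X(z^a)Z_a$, and for $|z^a|>n$ the forms $D(Z_a)$ and $\ell(Z_a)$ have negative degree. Hence Theorem \ref{thm:main} also shows that, with this stronger Leibniz rule, the original statement is valid on every $\N$-manifold.
\end{remark}

\end{document}
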